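\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Approximation to an extremal number and its first $n$ powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta$ be an extremal number in the sense of Roy. Its classical approximation
constants were found by Roy for $n\leq 2$ and by Schleischitz for $n=3$. Here we treat
all dimensions. We prove that $\widehat{w}_{n}(\zeta)=n$ and
$\widehat{\lambda}_{n}(\zeta)=1/n$ for every odd $n$. For even $n$, both
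$\widehat{w}_{n}(\zeta)$ and $1/\widehat{\lambda}_{n}(\zeta)$ differ from $n$ by less
than one. We also show that $w_{n}(\zeta)$ and $1/\lambda_{n}(\zeta)$ are
$n+O(\log n)$, by means of bounds that are attained for $n=3$. The main tool is a zero
estimate over the coordinate ring of a cubic surface of Markoff type.
\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11H06, 11J13, 11J82}

\section{Approximation constants and extremal numbers}

Let $\zeta$ be a transcendental real number and $n\geq 1$ an integer, and write $H(P)$
for the largest modulus of a coefficient of a polynomial $P$. The constant
$w_{n}(\zeta)$ is the supremum of those $\eta$ for which
\[
H(P)\leq X, \qquad 0<|P(\zeta)|\leq X^{-\eta}
\]
can be solved in $P\in\Z[T]$ of degree at most $n$ for arbitrarily large $X$. In the
same way $\lambda_{n}(\zeta)$ is attached to the integer solutions of
\[
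1\leq |x|\leq X, \qquad \max_{1\leq i\leq n}|\zeta^{i}x-y_{i}|\leq X^{-\eta}.
\]
If we ask for solutions for all large $X$, we obtain the uniform constants
$\widehat{w}_{n}(\zeta)$ and $\widehat{\lambda}_{n}(\zeta)$, see~\cite{buglau}.
Dirichlet's Theorem gives
\begin{equation}\label{eq:diri}
\frac{1}{\lambda_{n}(\zeta)}\leq\frac{1}{\widehat{\lambda}_{n}(\zeta)}\leq n\leq
\widehat{w}_{n}(\zeta)\leq w_{n}(\zeta),
\end{equation}
and each term of this chain is non-decreasing in $n$. We put
\[
\nu=\frac{1+\sqrt{5}}{2}, \qquad \gamma=\nu^{-1}=\nu-1.
\]

Following Roy~\cite{roy1}, a real number $\zeta$, neither rational nor quadratic, is
{\em extremal} if for some $c>0$ and every $X\geq 1$ the system
\[
|x|\leq X,\qquad |\zeta x-y_{1}|\leq cX^{-\gamma},\qquad |\zeta^{2}x-y_{2}|\leq cX^{-\gamma}
\]
has a non-zero integer solution. By Davenport and Schmidt~\cite{davsh} no larger
exponent is possible. Extremal numbers are transcendental, and they include the
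Fibonacci continued fractions. They satisfy
\begin{equation}\label{eq:two}
w_{1}(\zeta)=\lambda_{2}(\zeta)=1,\quad w_{2}(\zeta)=2+\sqrt{5},\quad
\widehat{w}_{2}(\zeta)=2+\gamma,\quad \widehat{\lambda}_{2}(\zeta)=\gamma .
\end{equation}
Apart from transcendence, we only need the following description, taken from
\cite[Theorem~5.1]{roy1} and \cite[Corollary~4.3]{roysmall}.

\begin{theorem}[Roy]\label{roythm}
Let $\zeta$ be extremal. There are symmetric integer $2\times2$ matrices $\xx_{k}$,
$k\geq1$, with norms $X_{k}\to\infty$ and upper left entries $x_{k}$, such that
\[
X_{k+1}\asymp X_{k}^{\nu},\qquad 1\leq|\det\xx_{k}|\ll1,\qquad
\xx_{k}=x_{k}\begin{pmatrix}1&\zeta\\ \zeta&\zeta^{2}\end{pmatrix}+O(X_{k}^{-1}).
\]
Moreover there is a non-singular integer matrix $M\neq\pm M^{t}$ such that $\xx_{k+2}$
is a rational multiple of $\xx_{k+1}M_{k+1}\xx_{k}$, where $M_{k}=M$ for even $k$ and
$M_{k}=M^{t}$ for odd $k$.
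\end{theorem}

Our starting point is the main result of~\cite{schl}.

\begin{theorem}[Schleischitz]\label{schlthm}
Every extremal number $\zeta$ satisfies
\[
w_{3}(\zeta)=2+\sqrt{5},\qquad \lambda_{3}(\zeta)=\frac{1}{\sqrt{5}},\qquad
\widehat{w}_{3}(\zeta)=3,\qquad \widehat{\lambda}_{3}(\zeta)=\frac{1}{3}.
\]
\end{theorem}

This was extended to Sturmian continued fractions in~\cite{schl2}, and \cite{schl} also
contains partial results for $n=4$. The proofs use multiples of the best quadratic
polynomials. As noted in~\cite{schl}, they cannot reach $n\geq5$, because
$w_{2}(\zeta)<5$. For general $n$, Adamczewski and Bugeaud~\cite{adabu} proved
\[
w_{n}(\zeta)\leq\exp\{c(\zeta)(\log 3n)^{2}(\log\log 3n)^{2}\},
\]
see also the later measure of Roy~\cite{roymeas}. Roy and Zelo~\cite{royzelo} obtained
measures in degrees up to six for the subclass of Markoff extremal numbers, and weighted
approximation for $n=2$ is studied in~\cite{roymulti}. The upper bounds for the uniform
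constants of arbitrary transcendental numbers in \cite{davsh,poels,poelsroy} exceed
Dirichlet's values by a factor that tends to $2$.

\section{New results}

\subsection{The uniform constants}

Our first theorem extends the last two identities of Theorem~\ref{schlthm} to all odd
dimensions. We write $\{x\}$ for the fractional part of $x$.

\begin{theorem}\label{uniform}
Let $\zeta$ be an extremal number. For every odd $n$ we have
\begin{equation}\label{eq:odd}
\widehat{w}_{n}(\zeta)=n,\qquad \widehat{\lambda}_{n}(\zeta)=\frac{1}{n}.
\end{equation}
For every even $n$ we have
\begin{equation}\label{eq:even}
\widehat{w}_{n}(\zeta)\leq n+\Big\{\frac{n\gamma}{2}\Big\},\qquad
\frac{1}{\widehat{\lambda}_{n}(\zeta)}\geq n-1+\Big\{\frac{n\gamma}{2}\Big\}.
\end{equation}
\end{theorem}

By \eqref{eq:two}, both bounds in \eqref{eq:even} are attained for $n=2$.

For transcendental real $\zeta$ and $\epsilon>0$, the inequality
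$|\zeta-\alpha|\leq H(\alpha)^{-1-1/\widehat{\lambda}_{n}(\zeta)+\epsilon}$ has
infinitely many solutions in algebraic numbers of degree at most $n$, and also in
algebraic integers of degree at most $n+1$, see \cite[Lemma~1]{davsh} and
\cite[Section~2]{buglau}. Here $H(\alpha)$ is the height of the minimal polynomial over
$\Z$. Hence Theorem~\ref{uniform} has the following consequence.

\begin{corollary}
Let $\zeta$ be extremal, $n$ odd and $\epsilon>0$. Then
\[
|\zeta-\alpha|\leq H(\alpha)^{-n-1+\epsilon}
\]
holds for infinitely many algebraic numbers $\alpha$ of degree at most $n$, and for
infinitely many algebraic integers $\alpha$ of degree at most $n+1$.
\end{corollary}

Thus extremal numbers satisfy Wirsing's conjecture in every odd degree. The statement on
algebraic integers is false for $n=2$ and certain extremal numbers~\cite{roy2}.

\subsection{The ordinary constants}

Next we determine the asymptotic behavior of the outer terms in \eqref{eq:diri}.

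\begin{theorem}\label{ordinary}
Let $\zeta$ be an extremal number. For every $n\geq1$ we have
\[
w_{n}(\zeta)\leq n+7\log n+8,\qquad \frac{1}{\lambda_{n}(\zeta)}\geq n-7\log n-8.
\]
In particular $w_{n}(\zeta)/n$ and $n\lambda_{n}(\zeta)$ both tend to $1$. If $(n+1)/2$
is a Fibonacci number, then $w_{n}(\zeta)<n+7$ and $1/\lambda_{n}(\zeta)>n-7$.
\end{theorem}

This will follow from a more precise statement. For $N\geq1$, $0\leq\vartheta<1$ and
$\gamma\leq\eta\leq\nu$ let
\[
r_{N}(\vartheta,\eta)=\#\{(i,j)\in\Z^{2}:\ 0\leq j<N,\ 0\leq\vartheta+i-j\gamma<\eta\}.
\]
With $\vartheta,\eta$ in these ranges, define the positive numbers
\[
\Omega_{N}^{+}=\sup_{\vartheta,\eta}\frac{r_{N}(\vartheta,\eta)+\vartheta-1}{\eta},\qquad
\Omega_{N}^{-}=\inf_{\vartheta,\eta}\frac{r_{N}(\vartheta,\eta)+\vartheta}{\eta}.
\]

\begin{theorem}\label{precise}
Let $\zeta$ be an extremal number and $n=2N-1$. Then
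\[
w_{n}(\zeta)\leq2\Omega_{N}^{+}-1,\qquad \frac{1}{\lambda_{n}(\zeta)}\geq2\Omega_{N}^{-}-1.
\]
\end{theorem}

For $n=3$ these bounds are the exact values of Theorem~\ref{schlthm}, see
Remark~\ref{three}. We do not determine $w_{n}(\zeta)$ or $\lambda_{n}(\zeta)$ exactly
for $n\geq4$, and our method does not decide whether \eqref{eq:odd} holds for even
$n\geq4$.

The proofs run as follows. The traces of the matrices $\xx_{k}M_{k}$, suitably
normalized, generate a ring $R$ of sequences with a degree function. The successive
minima attached to $\zeta$ are asymptotically those of an approximation problem over $R$.
To bound the latter we use two further valuations of $R$. In a suitable coordinate,
$\zeta$ is close to $0$ for one of them and close to $1$ for the other. A polynomial of
degree $n$ vanishes to order at most $n/2$ at one of these two points. At that point the
possible cancellation is controlled by a binomial determinant.

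\section{Preparatory results}

From now on $\zeta$ is a fixed extremal number and $n\geq1$ is fixed.

\subsection{Parametric geometry of numbers}

For $u\geq0$ and $1\leq j\leq n+1$, let $L_{j}(u)$ be the logarithm of the $j$-th
successive minimum of the norm $\max\{H(P),e^{u}|P(\zeta)|\}$ on the lattice of integer
polynomials of degree at most $n$. Up to a linear change of coordinates these are the
functions of Schmidt and Summerer~\cite{ss}. They are $1$-Lipschitz, and Minkowski's
second theorem gives
\begin{equation}\label{eq:mink}
L_{1}(u)+\cdots+L_{n+1}(u)=u+O(1).
\end{equation}
By \cite[Theorem~1.4]{ss} and Mahler's duality, see also \cite[Section~3.1]{schl}, we have
\begin{equation}\label{eq:dict}
\begin{aligned}
\liminf_{u\to\infty}\frac{L_{1}(u)}{u}&=\frac{1}{1+w_{n}(\zeta)},&\quad
\limsup_{u\to\infty}\frac{L_{1}(u)}{u}&=\frac{1}{1+\widehat{w}_{n}(\zeta)},\\
\limsup_{u\to\infty}\frac{L_{n+1}(u)}{u}&=\frac{1}{1+1/\lambda_{n}(\zeta)},&\quad
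\liminf_{u\to\infty}\frac{L_{n+1}(u)}{u}&=\frac{1}{1+1/\widehat{\lambda}_{n}(\zeta)}.
\end{aligned}
\end{equation}

\subsection{The ring of traces}

The idea of attaching to an extremal number a ring of sequences, with growth exponents in
$\Z[\nu]$, is due to Roy and Villani~\cite{royvil}. We use a variant generated by traces.

Divide $\xx_{1}M_{1}$ and $\xx_{2}M_{2}$ by square roots of their determinants to obtain
$W_{1},W_{2}$, and put $W_{k+2}=W_{k+1}W_{k}$. Then $\det W_{k}=1$, and
Theorem~\ref{roythm} gives $W_{k}=\delta_{k}\xx_{k}M_{k}$ with
$\delta_{k}^{-2}=\det(\xx_{k}M)$. So the $\delta_{k}$ lie in a finite set. Write
$[\vv,\vv']$ for the determinant of two column vectors. As $\zeta$ is transcendental and
$M$ is not skew-symmetric, for every algebraic vector $\vv\neq0$ we have
\begin{equation}\label{eq:growth}
|\tr W_{k}|\asymp X_{k},\qquad |[\vv,W_{k}\vv]|\asymp X_{k},\qquad
|[W_{k}\vv,(1,\zeta)^{t}]|\ll X_{k}^{-1}.
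\end{equation}

The commutators $C_{k}=W_{k+1}^{-1}W_{k}^{-1}W_{k+1}W_{k}$ satisfy $C_{k+1}=C_{k}^{-1}$.
Fix an algebraic eigenvector $\bb$ of $C_{1}$. Then $C_{k}\bb=\omega_{k}\bb$ with
$\omega_{k+1}=\omega_{k}^{-1}$, and we extend $\omega_{k}$ periodically to $k\in\Z$. Two
matrices in $\mathrm{SL}_{2}(\overline{\mathbb{Q}})$ whose commutator has trace $2$ have a
common eigenvector. For $W_{1},W_{2}$ this is excluded by \eqref{eq:growth}, so
\begin{equation}\label{eq:notone}
\omega_{k}\neq1.
\end{equation}
Put $\kappa=2+\omega_{0}+\omega_{0}^{-1}$, and let $F$ be a number field containing the
entries of $W_{1},W_{2},\bb$. Every embedding $\iota:F\to\mathbb{C}$ maps $W_{k}$ to
$\pm W_{k}$.

We consider sequences in $F$ indexed by large {\em even} integers $l$, and identify two
sequences that agree eventually. For $i\in\Z$ define
\[
t_{i}=(\tr W_{l+i})_{l},\qquad \bb_{i}=(W_{l+i}\bb)_{l},\qquad A_{i}=[\bb,\bb_{i}].
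\]
Write $X=X_{l}$. For fixed $i$ and every $\iota$, \eqref{eq:growth} gives
$|\iota t_{i}|\asymp|\iota A_{i}|\asymp X^{\nu^{i}}$ as $l\to\infty$. Fricke's trace
identities read
\begin{equation}\label{eq:fricke}
t_{i+2}+t_{i-1}=t_{i}t_{i+1},\qquad
t_{i}^{2}+t_{i+1}^{2}+t_{i+2}^{2}-t_{i}t_{i+1}t_{i+2}=\kappa.
\end{equation}
Let $R$ be the $F$-algebra generated by the $t_{i}$. Any three consecutive $t_{i}$
generate it, and each of its elements is a sequence with bounded denominators.

Let $\Lambda=\Z[\nu]$, with conjugation $\mu\mapsto\overline{\mu}$. For $J\in\Z$ define
$\ell_{J}:\Lambda\to\Z$ by
\[
\ell_{J}(a\nu^{J}+b\nu^{J+1})=b\qquad(a,b\in\Z).
\]
Each pair $\nu^{i},\nu^{i+2}$ is a basis of $\Lambda$. Under
$\mu\mapsto(\mu,\overline{\mu})$, the cones spanned by these pairs tile the quadrant
$\mu,\overline{\mu}>0$ for even $i$, and the quadrant $\mu>0>\overline{\mu}$ for odd $i$.
Hence every positive $\mu\in\Lambda$ is uniquely of the form $a\nu^{i}+b\nu^{i+2}$ with
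integers $i$, $a\geq1$ and $b\geq0$. We then put $t^{\mu}=t_{i}^{a}t_{i+2}^{b}$, and we
let $t^{0}=1$. For an integer $B\geq0$, let $R_{B}$ be the span of the $t^{\mu}$ with
$|\ell_{0}(\mu)|\leq B$.

\begin{lemma}\label{basis}
The $t^{\mu}$ form a basis of $R$ over $F$, and $R_{B}R_{B'}\subseteq R_{B+B'}$. For every
$J$, the generators $t_{J},t_{J+1},t_{J+2}$ identify $R$ with
$F[x,y,z]/(x^{2}+y^{2}+z^{2}-xyz-\kappa)$. The ring $R$ is graded by $\Lambda/2\Lambda$,
with $t^{\mu}$ homogeneous of grade $\mu+2\Lambda$.
\end{lemma}

\begin{proof}
The $t^{\mu}$ are linearly independent because $|t^{\mu}|\asymp X^{\mu}$. Put
$(x,y,z)=(t_{0},t_{1},t_{2})$. Let $V(a,b)$ be spanned by the monomials $x^{i}y^{j}$ with
$i\leq a$, $j\leq b$ and $x^{i}y^{j}z$ with $i<a$, $j<b$. Their number is $2ab+a+b+1$. The
cubic relation in \eqref{eq:fricke} shows that these spaces exhaust $R$ and that
$V(a,b)V(a',b')\subseteq V(a+a',b+b')$.

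Write $\nu^{i}=f_{i-1}+f_{i}\nu$, with the Fibonacci numbers $f_{i}$, $i\in\Z$. Induction
in both directions from $t_{-1}=xy-z,t_{0},t_{1},t_{2}$ gives
$t_{i}\in V(|f_{i-1}|,|f_{i}|)$. Since $f_{i}f_{i+2}\geq0$ for all $i$, it follows that
$V(a,b)$ contains $t^{\mu}$ whenever $\mu=a'+b'\nu\geq0$ with $|a'|\leq a$, $|b'|\leq b$.
There are $2ab+a+b+1$ such $\mu$. So both families are bases of $V(a,b)$. This proves the
first sentence, and the second for $J=0$. The case of general $J$ follows, as the
automorphism $(x,y,z)\mapsto(y,z,yz-x)$ preserves the cubic. Finally, both relations
\eqref{eq:fricke} are homogeneous if $t_{i}$ has grade $\nu^{i}+2\Lambda$, because
$1+\nu=\nu^{2}$ and $\nu^{3}=1+2\nu$.
\end{proof}

For non-zero $c\in R$ let $\deg c$ be the largest $\mu$ for which $t^{\mu}$ occurs in $c$,
and put $\deg0=-\infty$. Then
\begin{equation}\label{eq:deg}
|\iota c|\asymp X^{\deg c}\qquad\text{for every }\iota.
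\end{equation}
Hence $R$ is a domain, its field of fractions $\mathcal{K}$ again consists of sequences,
and $\deg$ extends to $\mathcal{K}$ with \eqref{eq:deg} and the usual rules for sums and
products. The symbol $\deg$ will never refer to the variable $T$.

We now introduce a coordinate on the projective line. Since
$W_{k}+W_{k}^{-1}=(\tr W_{k})I$ and $W_{k+2}=W_{k}W_{k+1}C_{k}=W_{k+1}W_{k}$, we have
\begin{gather}
\bb_{i+2}=\omega_{i}(t_{i}\bb_{i+1}-\bb_{i-1})=t_{i+1}\bb_{i}+\bb_{i-1}-t_{i-1}\bb,
\label{eq:rec}\\
[\bb_{i},\bb_{i+1}]=A_{i-1},\qquad[\bb_{i},\bb_{i+2}]=\omega_{i}A_{i+1}.\label{eq:brack}
\end{gather}
Apply $[\bb,\cdot\,]$ to \eqref{eq:rec}. Eliminating $A_{i-1}$ at the index $i$, and
$A_{i+3}$ at the index $i+1$, we get
\[
(1+\omega_{i}^{-1})A_{i+2}=t_{i}A_{i+1}+t_{i+1}A_{i},\qquad
t_{i+1}A_{i+2}=\omega_{i}t_{i+2}A_{i+1}+(1+\omega_{i})A_{i}.
\]
These give $(t_{i+1}^{2}-\kappa)A_{i}=(\omega_{i}t_{i+2}-t_{i-1})A_{i+1}$. In terms of
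$U_{i}=A_{i}/t_{i}$ this says
\begin{equation}\label{eq:ratio}
\frac{U_{i+1}}{U_{i}}=\Big(1-\frac{\kappa}{t_{i+1}^{2}}\Big)
\frac{t_{i+2}+t_{i-1}}{\omega_{i}t_{i+2}-t_{i-1}}.
\end{equation}
In particular all quotients $A_{i}/A_{j}$ lie in $\mathcal{K}$. Define
\[
\Theta(\vv)=\frac{A_{1}[\bb_{0},\vv]}{A_{-1}[\bb,\vv]},\qquad
\theta_{i}=\Theta(\bb_{i})\quad(i\geq0).
\]
Then $\theta_{0}=0$ and $\theta_{1}=1$, and we have the identity
\begin{equation}\label{eq:moeb}
\Theta(\vv')-\Theta(\vv)=\frac{A_{0}A_{1}}{A_{-1}}\cdot
\frac{[\vv,\vv']}{[\bb,\vv][\bb,\vv']}.
\end{equation}
With \eqref{eq:brack} it yields
\begin{equation}\label{eq:diff}
\theta_{i+1}-\theta_{i}=\frac{A_{0}A_{1}}{A_{-1}}\cdot\frac{A_{i-1}}{A_{i}A_{i+1}},\qquad
\theta_{i+2}-\theta_{i}=\omega_{i}\frac{A_{0}A_{1}}{A_{-1}}\cdot\frac{A_{i+1}}{A_{i}A_{i+2}}.
\end{equation}

We note three consequences. First, $\theta_{p}\in\mathcal{K}$ and
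\begin{equation}\label{eq:conv}
\deg(\theta_{p+1}-\theta_{p})=2-2\nu^{p},\qquad\deg\theta_{p}\leq0\qquad(p\geq0).
\end{equation}
Second, by \eqref{eq:ratio} and \eqref{eq:diff}, each $\theta_{p}$ is a quotient of two
elements of $R$ of grade $0$. Third, there is a non-zero $\Delta\in R$ such that
\begin{equation}\label{eq:denom}
G_{p}:=\Delta A_{p}/A_{0}\in R,\qquad G_{p}\theta_{p}\in R\qquad(p\geq0).
\end{equation}
Indeed, both expressions are linear in $\bb_{p}$. So they obey the first recurrence in
\eqref{eq:rec}, and it suffices to clear denominators for $p=0,1,2$. We put
\[
c_{1}=2n\deg\Delta .
\]

\subsection{Initial forms}

Fix $J\in\Z$ and indeterminates $s,y$. Send $t_{J}$ to $s+s^{-1}$, send $t_{J+1}$ to $y$,
and send $t_{J+2}$ to the solution $sy+O(y^{-1})$ of the cubic relation, which exists by
Hensel's lemma. This defines a homomorphism $R\to F(s)((y^{-1}))$. It is injective, since
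the domain $R$ is integral over the polynomial ring $F[t_{J},t_{J+1}]$.

For non-zero $c\in\mathcal{K}$ let $\ini_{J}c$ be the leading term in $y$ of its image,
and let $d_{J}(c)$ be the power of $y$ in that term. The map $\ini_{J}$ is multiplicative.
If in a sum the initial forms of the terms with maximal $d_{J}$ do not add up to zero,
then they add up to the initial form of the sum. We write
\[
s^{a}y^{b}=Z^{a\nu^{J}+b\nu^{J+1}},\qquad Y=s^{-2}=Z^{-2\nu^{J}},
\]
so that the {\em exponents} of a Laurent polynomial in $s,y$ are elements of $\Lambda$.
The recurrence \eqref{eq:fricke} gives $\ini_{J}t_{J-1}=y/s$ and
$\ini_{J}t_{J-2}=y/s^{2}$. In all further steps, in either direction, the product term
dominates. Hence $d_{J}(t_{i})=f_{|i-J|}$ and
\begin{equation}\label{eq:init}
\ini_{J}t_{i}=\begin{cases}Z^{\nu^{i}}&\text{if }i>J,\\
Z^{\nu^{J}}+Z^{-\nu^{J}}&\text{if }i=J,\\
Z^{(-1)^{J-1-i}\nu^{i}}&\text{if }i<J.\end{cases}
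\end{equation}

\begin{lemma}\label{strip}
For non-zero $c\in R$, the form $\ini_{J}c$ is a Laurent polynomial with all exponents in
$[-\deg c,\deg c]$.
\end{lemma}

\begin{proof}
By \eqref{eq:init} the exponents of $\ini_{J}t^{\mu}$ lie in $[-\mu,\mu]$. One of them is
$\pm\mu$, since the signs in \eqref{eq:init} for $i$ and $i+2$ agree unless one of these
indices is $J$, where both signs occur. So the forms $\ini_{J}t^{\mu}$ are linearly
independent. Therefore $\ini_{J}c$ is a linear combination of forms $\ini_{J}t^{\mu}$ with
$\mu\leq\deg c$.
\end{proof}

Let $\varepsilon_{J}=0$ for odd $J$ and $\varepsilon_{J}=1$ for even $J$. Denote by
$R[T]_{\leq n}$ the module of polynomials $a_{0}+\cdots+a_{n}T^{n}$ with $a_{j}\in R$.

\begin{lemma}\label{edge}
Let $J\geq3$ and $p\geq J+3$.
\begin{itemize}
\item[(i)] For some $c\in F^{\times}$ we have
$\ini_{J}(\theta_{p}-\varepsilon_{J})=c\,Z^{-2\nu^{J-1}}(1+Y)$. In particular
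$d_{J}(\theta_{p}-\varepsilon_{J})=-2$.
\item[(ii)] Let $P\in R[T]_{\leq n}$ with $P(\theta_{p})\neq0$. If
$\ini_{J}P(\theta_{p})$ is a Laurent polynomial, then its exponents are at most
$\deg P(\theta_{p})+c_{1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega=\omega_{J}$. Both $t_{J-1}/t_{J+2}$ and $t_{J-2}/t_{J+1}$ have initial form
$Y$, and
\[
\ini_{J}(1-\kappa t_{J}^{-2})=\frac{(\omega-Y)(\omega^{-1}-Y)}{(1+Y)^{2}}.
\]
So the initial form of \eqref{eq:ratio} equals
\[
-1,\qquad\frac{\omega-Y}{1+Y},\qquad\frac{1+Y}{\omega-Y},\qquad\omega_{i}^{-1}
\]
for $i\leq J-2$, $i=J-1$, $i=J$ and $i\geq J+1$ respectively. Therefore
\begin{equation}\label{eq:U}
\ini_{J}\frac{U_{i}}{U_{J+1}}=\begin{cases}1&\text{if }i\not\equiv J\bmod2,\\
-1&\text{if }i\equiv J\bmod2,\ i<J,\\
(\omega-Y)/(1+Y)&\text{if }i=J,\\
\omega&\text{if }i\equiv J\bmod2,\ i>J.\end{cases}
\end{equation}
Also $\ini_{J}(t_{0}t_{1}/t_{-1})=1$. For $i\not\equiv J\bmod 2$ we infer from
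\eqref{eq:diff} that
\[
\ini_{J}(\theta_{i+2}-\theta_{i})=\pm\omega^{-1}
\ini_{J}\Big(\frac{U_{i+1}}{U_{J+1}}\cdot\frac{t_{i+1}}{t_{i}t_{i+2}}\Big),
\]
with a sign independent of $i$. The value of $d_{J}$ here is
$f_{|i+1-J|}-f_{|i-J|}-f_{|i+2-J|}$. It is $-2$ for $i=J-3,J-1,J+1$, and at most $-4$
otherwise. For these three indices the expression in brackets has the initial forms
\[
-s^{2}y^{-2},\qquad(\omega-Y)s^{2}y^{-2},\qquad\omega Ys^{2}y^{-2}.
\]
Their sum is $(\omega-1)(1+Y)Z^{-2\nu^{J-1}}$, which is non-zero by \eqref{eq:notone}.
Since $\theta_{\varepsilon_{J}}=\varepsilon_{J}$, summation over
$i=\varepsilon_{J},\varepsilon_{J}+2,\ldots,p-2$ proves (i) for $p\not\equiv J\bmod 2$.
For the other $p$ we have $p\geq J+4$, and it suffices to note that
$d_{J}(\theta_{p}-\theta_{p-1})=-2f_{p-1-J}\leq-4$ by \eqref{eq:diff}.

By \eqref{eq:init} and \eqref{eq:U}, the form $\ini_{J}G_{p}$ is a constant multiple of
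$Z^{\nu^{p}\pm1}\ini_{J}\Delta$. By Lemma~\ref{strip} its largest exponent is at least
$\nu^{p}-1-\deg\Delta=\deg G_{p}-2\deg\Delta$. Largest exponents add under multiplication.
So (ii) follows from Lemma~\ref{strip} applied to $G_{p}^{n}P(\theta_{p})$, which lies in
$R$ by \eqref{eq:denom}.
\end{proof}

\subsection{Successive minima over the ring of traces}

Let $q>0$. For $P=a_{0}+\cdots+a_{n}T^{n}$ in $R[T]_{\leq n}$ put
\[
\|P\|=\|P\|_{q}=\max\{\deg a_{0},\ldots,\deg a_{n},\ q+\deg P(\theta_{p})\},
\]
where $2\nu^{p}\geq q+2$. By \eqref{eq:conv} this does not depend on $p$, so we may take
$p$ as large as we wish. We have $\|cP\|=\deg c+\|P\|$ for $c\in R$. Let
$\mathcal{V}(h,B)$ be the $F$-vector space of those $P$ with $\|P\|<h$ whose coefficients
lie in $R_{B}$.

\begin{lemma}\label{transfer}
For every $q>0$ there are $P_{1},\ldots,P_{n+1}\in R[T]_{\leq n}$, linearly independent
over $\mathcal{K}$, with $\|P_{1}\|\leq\cdots\leq\|P_{n+1}\|$ and
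\begin{equation}\label{eq:sum}
\|P_{1}\|+\cdots+\|P_{n+1}\|\leq q+n+2.
\end{equation}
With a constant $c_{2}$ depending only on $n$, they satisfy
\begin{equation}\label{eq:transfer}
\Big|\frac{L_{j}(q\log X_{l})}{\log X_{l}}-\|P_{j}\|\Big|\leq c_{2}\qquad(1\leq j\leq n+1)
\end{equation}
for all even $l\geq l_{0}(q)$.
\end{lemma}

\begin{proof}
As $\|P\|_{q}\leq\|P\|_{\lceil q\rceil}$, for \eqref{eq:sum} it suffices to obtain the
bound $q+n+1$ for integral $q$. Let $k_{j}\geq0$ be the least integer such that there are
$j$ polynomials with $\|P\|<k_{j}+1$ that are independent over $\mathcal{K}$. It is enough
to show $\sum k_{j}\leq q$. Consider the injective $R$-linear map
\[
\Psi(P)=G_{p}^{n}\cdot(a_{0},\ldots,a_{n},t_{0}^{q}P(\theta_{p}))\in R^{n+2}.
\]
The largest degree of a coordinate of $\Psi(P)$ is $\|P\|+g$, where $g=n\deg G_{p}$. By
Lemma~\ref{basis} there is $B_{0}$, independent of $B$, such that these coordinates lie in
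$R_{B+B_{0}}$ if all $a_{j}$ lie in $R_{B}$. Note that a half-open interval of length one
contains exactly $2B+1$ elements $\mu\in\Lambda$ with $|\ell_{0}(\mu)|\leq B$.

Take an integer $h>k_{n+1}$. The polynomials with $a_{j}\in R_{B}$ and $\deg a_{j}<h$ form
a space of dimension $(n+1)h(2B+1)$. Such a polynomial lies in $\mathcal{V}(h,B)$ if no
$t^{\mu}$ with $g+h\leq\mu<g+h+q$ occurs in the last coordinate of $\Psi(P)$. Hence
\[
\dim\mathcal{V}(h,B)\geq(n+1)h(2B+1)-q(2B+2B_{0}+1).
\]
For an upper bound, filter $\Psi(\mathcal{V}(h,B))$ by degree. The quotient at $\mu$
embeds into $F^{n+2}$ by taking the coefficients of $t^{\mu}$. Elements whose images are
independent over $F$ are independent over $\mathcal{K}$, because a suitable minor has a
non-zero leading term. So for an integer $k$ and $k\leq\mu-g<k+1$, this quotient has
dimension at most $\#\{j:k_{j}\leq k\}$. Summing over $0\leq k<h$ gives
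\[
\dim\mathcal{V}(h,B)\leq(2B+2B_{0}+1)\sum_{j=1}^{n+1}(h-k_{j}).
\]
Letting $B\to\infty$ we obtain $\sum k_{j}\leq q$.

Now let $q>0$ be arbitrary again. With $\vv=(1,T)^{t}$, consider the $l$-th terms of
\[
\widetilde{P}_{j}(T)=(A_{-1}[\bb,\vv])^{n}P_{j}(\Theta(\vv)).
\]
These are polynomials over $F$ of degree at most $n$, with denominators bounded
independently of $l$. For large $l$ they are linearly independent, since $\Theta$ is
invertible and \eqref{eq:deg} applies to the determinant of the $P_{j}$. By
\eqref{eq:moeb} and \eqref{eq:growth}, the value of $\iota\Theta$ at $(1,\zeta)^{t}$
differs from the bounded quantity $\iota\theta_{p}$ by $O(X^{2-2\nu^{p}})=O(X^{-q})$. The
numerator and denominator of $\iota\Theta$ have coefficients $O(X^{3})$. Hence for every
$\iota$
\[
H(\iota\widetilde{P}_{j})\ll X^{\|P_{j}\|+3n},\qquad
|(\iota\widetilde{P}_{j})(\zeta)|\ll X^{\|P_{j}\|+3n-q}.
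\]
Multiply $\widetilde{P}_{j}$ by a fixed common denominator and by each element of an
integral basis of $F$, and take traces to $\mathbb{Q}$ coefficientwise. We obtain integer
polynomials that obey the same bounds and whose $F$-span contains $\widetilde{P}_{j}$. Thus
\[
L_{j}(q\log X)\leq(\|P_{j}\|+3n+1)\log X
\]
for all $j$ and large $l$. The lower bounds in \eqref{eq:transfer} follow from these upper
bounds together with \eqref{eq:mink} and \eqref{eq:sum}.
\end{proof}

\subsection{Two technical lemmata}\label{tech}

For $0\leq\vartheta<1$ and $\gamma\leq\eta\leq\nu$ let
\[
\mathcal{C}(\vartheta,\eta)=\{(i,j)\in\Z^{2}:\ j\geq0,\ 0\leq\vartheta+i-j\gamma<\eta\}.
\]
Since $\eta\leq1+\gamma$, this set has no two points with $i>i'$ and $j<j'$. So it is a
chain $(i_{1},j_{1})<(i_{2},j_{2})<\cdots$ for the componentwise order. All $i_{a}$ are
non-negative, and every $i\geq0$ occurs because $\eta\geq\gamma$. Therefore
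\begin{equation}\label{eq:chain}
0\leq i_{a}\leq a-1\leq i_{a}+j_{a}.
\end{equation}
The first $r_{N}(\vartheta,\eta)$ points of the chain are those with $j<N$.

\begin{lemma}\label{paths}
For $e\geq1$, no non-trivial linear combination of the polynomials
$Y^{i_{a}}(1+Y)^{j_{a}}$, $1\leq a\leq e$, is divisible by $Y^{e}$.
\end{lemma}

\begin{proof}
The coefficient of $Y^{b-1}$ in the $a$-th polynomial counts the paths from
$(i_{a},j_{a})$ to $(b-1,0)$ with steps $(0,-1)$ and $(1,-1)$. By the lemma of Lindstr\"om
and Gessel--Viennot~\cite{lind,gv}, the determinant of these numbers, $1\leq a,b\leq e$,
counts the families of disjoint paths joining the $e$ starting points to the $e$ end
points, each with the sign of its permutation.

Let $a<a'$. In a disjoint family, path $a'$ passes the height $j_{a}$ strictly to the
right of $(i_{a},j_{a})$, and then stays to the right of path $a$. So only the identity
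permutation occurs. A disjoint family exists: by \eqref{eq:chain} we may give path $a$ the
abscissa $\min\{i_{a}+j_{a}-k,\,a-1\}$ at height $k$, and this increases strictly with
$a$. Hence the determinant is positive.
\end{proof}

We prepare the zero estimate. Let
\[
q>c_{1},\qquad K\geq3,\qquad\nu^{K}\leq h\leq\nu^{K+1}.
\]
Call $\mu\in\Lambda\cap[0,h)$ {\em regular} if $\mu>0$ and $t^{\mu}$ involves only $t_{i}$
with $i<K$. All but finitely many $\mu\in\Lambda\cap[0,h)$ are regular. For regular $\mu$,
\eqref{eq:init} shows that there is $\mu'=\pm\mu$ with
\begin{equation}\label{eq:regular}
\ini_{K}t^{\mu}=Z^{\mu'},\qquad\ini_{K+1}t^{\mu}=Z^{-\mu'},\qquad
\mu'=d_{K}(t^{\mu})\nu^{K+1}-d_{K+1}(t^{\mu})\nu^{K}.
\end{equation}

For $J\in\{K,K+1\}$ put
\[
\eta_{J}=\frac{h}{\nu^{J}}\in[\gamma,\nu],\qquad Q_{J}=\frac{q-c_{1}}{2\nu^{J}},\qquad
e_{J}(\vartheta)=\#\{i\in\Z:\ 0\leq i\leq Q_{J}-\vartheta\}.
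\]
A {\em $J$-position} is a pair $(\sigma,j)$ with $\sigma\in\Lambda\cap(-h,h]$ and an
integer $j\geq0$. If $Z^{\sigma}=\ini_{J}t^{\mu}$ for a regular $\mu$, we say that the
position {\em belongs to} $\mu$. The {\em coefficient} of $P\in R[T]_{\leq n}$ at this
position is then the coefficient of $t^{\mu}(T-\varepsilon_{J})^{j}$ in $P$. At all other
positions it is zero by definition.

For any $J$-position we can write uniquely
\begin{equation}\label{eq:block}
\sigma-2j\nu^{J-1}=\beta-2i\nu^{J},\qquad\beta=h-2\nu^{J}\vartheta\in\Lambda,\quad
0\leq\vartheta<1,\quad i\in\Z.
\end{equation}
Equivalently, $\vartheta+i-j\gamma=(h-\sigma)/(2\nu^{J})$. The positions with a given
$\beta$ form a {\em block}, and $(\sigma,j)\mapsto(i,j)$ identifies this block with the
chain $\mathcal{C}(\vartheta,\eta_{J})$. The first $e_{J}(\vartheta)$ positions of the
block are called {\em pivots}, and the others are called {\em free}.

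\begin{lemma}\label{zero}
Let $P\in R[T]_{\leq n}$ be non-zero with $\|P\|<h$. Suppose that all $\mu$ for which
$t^{\mu}$ occurs in $P$ are regular and congruent modulo $2\Lambda$. Then for each
$J\in\{K,K+1\}$ there is a free $J$-position $(\sigma_{J},j_{J})$ at which $P$ has a
non-zero coefficient, such that
\[
j_{K}+j_{K+1}\leq n.
\]
If equality holds and $h=\nu^{K}$, then the two positions belong to the same $\mu$.
\end{lemma}

\begin{proof}
Write $P=\sum t^{\mu}\pi_{\mu}(T)$ with non-zero $\pi_{\mu}\in F[T]$. Suppose that one of
the monomials $t^{\mu}$ had larger $d_{K}$ and smaller $d_{K+1}$ than another. By
\eqref{eq:regular} and the congruence modulo $2\Lambda$, their values $\mu'$ would differ
by at least $2\nu^{K+1}+2\nu^{K}>2h$, which is impossible. Hence one of the monomials, say
$t^{\mu^{*}}$, maximizes both $d_{K}$ and $d_{K+1}$. Let $n_{J}$ be the order of vanishing
of $\pi_{\mu^{*}}$ at $\varepsilon_{J}$. As $\varepsilon_{K}\neq\varepsilon_{K+1}$, we have
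\[
n_{K}+n_{K+1}\leq n.
\]

Fix $J$ and a large $p$, and expand
\[
P(\theta_{p})=\sum_{\mu,j}c_{\mu,j}\,t^{\mu}(\theta_{p}-\varepsilon_{J})^{j},\qquad
c_{\mu,j}\in F.
\]
By Lemma~\ref{edge}(i), the value of $d_{J}$ on a non-zero term is $d_{J}(t^{\mu})-2j$.
Call the term {\em leading} if this value is maximal. Since $c_{\mu^{*},n_{J}}\neq0$,
every leading term has $j\leq n_{J}$, and $j=n_{J}$ forces
$d_{J}(t^{\mu})=d_{J}(t^{\mu^{*}})$. In the latter case $\mu'-(\mu^{*})'$ lies in
$2\Lambda\cap\ker\ell_{J}=2\nu^{J}\Z$ and has modulus less than $2h$. If $h=\nu^{K}$, this
gives $\mu=\mu^{*}$. So it remains to show that some leading term has a free position.

For the positions $(\sigma,j)$ of the leading terms, the numbers $\sigma-2j\nu^{J-1}$ are
congruent modulo $2\Lambda$ and have the same image under $\ell_{J}$. So these positions
lie in one block. Let $\beta,\vartheta$ be its parameters. By Lemma~\ref{edge}(i) and
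\eqref{eq:block}, the initial forms of the leading terms add up to $Z^{\beta}\varphi(Y)$,
where $\varphi$ is a combination of the corresponding $Y^{i}(1+Y)^{j}$ with non-zero
coefficients.

Assume that all these positions are pivots. By Lemma~\ref{paths}, $\varphi$ contains a
power $Y^{k}$ with $k<e_{J}(\vartheta)$, that is $\vartheta+k\leq Q_{J}$. Thus
$\ini_{J}P(\theta_{p})=Z^{\beta}\varphi(Y)$, and this form has the exponent
\[
\beta-2k\nu^{J}=h-2\nu^{J}(\vartheta+k)\geq h-q+c_{1}.
\]
Lemma~\ref{edge}(ii) gives $\deg P(\theta_{p})\geq h-q$, contrary to $\|P\|<h$.
\end{proof}

\section{Proofs of Theorems~\ref{uniform},~\ref{ordinary} and~\ref{precise}}

We keep the notation of Section~\ref{tech} and begin with some observations common to the
proofs. Take $P_{1},\ldots,P_{n+1}$ from Lemma~\ref{transfer}, write $x^{+}=\max\{x,0\}$,
and put
\[
S=\sum_{j=1}^{n+1}(h-\|P_{j}\|)^{+}.
\]
By \eqref{eq:sum} we have $S\geq nh-(q+n+2)+\|P_{n+1}\|$. Therefore
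\begin{align}
S=0&\quad\Longrightarrow\quad\|P_{1}\|\geq h,\label{eq:first}\\
S\leq(n+1)h-q+c_{1}&\quad\Longrightarrow\quad\|P_{n+1}\|\leq h+c_{1}+n+2.\label{eq:last}
\end{align}

We will bound $S$ by counting dimensions as $B\to\infty$, with $q$ and $h$ fixed. The
multiples of $\nu$ are equidistributed modulo one. So for a bounded interval $I$ and
either sign,
\begin{equation}\label{eq:weyl}
\#\{\beta\in\Lambda\cap I:\ 0\leq\pm\ell_{0}(\beta)\leq B\}=|I|B+o(B).
\end{equation}
For a suitable constant $B_{1}$, the products $t^{\mu}P_{j}$ with $0\leq\mu<h-\|P_{j}\|$
and $|\ell_{0}(\mu)|\leq B-B_{1}$ lie in $\mathcal{V}(h,B)$. They are independent over
$F$, so
\begin{equation}\label{eq:lower}
\dim\mathcal{V}(h,B)\geq2SB+o(B).
\end{equation}

For upper bounds we use Lemma~\ref{zero}. Since $\theta_{p}$ is a quotient of elements of
grade $0$, the non-zero values at $\theta_{p}$ of the homogeneous components of a
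polynomial have degrees that are distinct modulo $2\Lambda$. So $\mathcal{V}(h,B)$
contains the homogeneous components of each of its elements. Let $\mathcal{F}$ be a set of
$K$-positions and $(K+1)$-positions that meets every pair of positions which
Lemma~\ref{zero} can produce. Then an element of $\mathcal{V}(h,B)$ is zero if it involves
only regular $\mu$ and its coefficients on $\mathcal{F}$ vanish. Consequently
\begin{equation}\label{eq:upper}
\dim\mathcal{V}(h,B)\leq\#\mathcal{F}_{B}+O(1),
\end{equation}
where $\mathcal{F}_{B}$ consists of the positions in $\mathcal{F}$ that belong to a
regular $\mu$ with $|\ell_{0}(\mu)|\leq B$. For such a $J$-position $(\sigma,j)$, the
conjugate $\overline{\sigma}$ has the sign $(-1)^{J-1}$ by \eqref{eq:init}. As
$\ell_{0}(\sigma)=(\sigma-\overline{\sigma})/\sqrt{5}$, we get
\begin{equation}\label{eq:range}
-h\leq(-1)^{J}\ell_{0}(\sigma)\leq B.
\end{equation}

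\begin{proof}[Proof of Theorem~\ref{uniform}]
Take $h=\nu^{K}$ and $q=2\Omega h+c_{1}$, with a constant $\Omega>0$ to be chosen. We
first identify the free positions.

For $J=K+1$ we have $\eta_{J}=\gamma$ and $Q_{J}=\Omega\gamma$. Each $i\geq0$ occurs
exactly once in $\mathcal{C}(\vartheta,\gamma)$, so $(i,j)$ is the point with number
$i+1$. It is free precisely when $\vartheta+i>\Omega\gamma$. For $J=K$ we have
$\eta_{J}=1$ and $Q_{J}=\Omega$. Each $j\geq0$ occurs exactly once in
$\mathcal{C}(\vartheta,1)$, so $(i,j)$ is free precisely when $\vartheta+j>\Omega$. For
regular $\mu$ put $v=(h+\mu')/(2h)\in(0,1)$. By \eqref{eq:regular} and \eqref{eq:block} we
conclude that
\begin{equation}\label{eq:free}
\begin{aligned}
&\text{the $(K+1)$-position $(-\mu',j)$ is free}&&\Longleftrightarrow&&j+v>\Omega,\\
&\text{the $K$-position $(\mu',j)$ is free}&&\Longleftrightarrow&&j+\{j\gamma-v\}>\Omega.
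\end{aligned}
\end{equation}

Let $n=2N-1$ be odd and choose $\Omega=N$. Then the free positions in \eqref{eq:free} have
$j\geq N$. So Lemma~\ref{zero} can produce no pair at all, and we may take
$\mathcal{F}=\emptyset$. Now \eqref{eq:lower} and \eqref{eq:upper} give $S=0$. Since
$(n+1)h-q+c_{1}=0$, both \eqref{eq:first} and \eqref{eq:last} apply. Hence
$\|P_{j}\|=q/(n+1)+O(1)$ for all $j$, with a constant independent of $K$. We insert this
in \eqref{eq:transfer} and let first $l$ and then $K$ tend to infinity. This gives
\[
\limsup_{u\to\infty}\frac{L_{1}(u)}{u}\geq\frac{1}{n+1}\geq
\liminf_{u\to\infty}\frac{L_{n+1}(u)}{u}.
\]
By \eqref{eq:dict} and \eqref{eq:diri} we obtain \eqref{eq:odd}.

Now let $n=2m$ be even. Put $\phi=\{m\gamma\}$ and choose $\Omega=m+\tau$ with
$0<\tau<1$. The free positions in \eqref{eq:free} have $j\geq m$. So in Lemma~\ref{zero}
we must have $j_{K}=j_{K+1}=m$, and both positions belong to the same $\mu$. By
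\eqref{eq:free}, its parameter $v$ lies in
\[
E=\{v\in(0,1):\ v>\tau,\ \{\phi-v\}>\tau\}.
\]
We take for $\mathcal{F}$ the $K$-positions $(\mu',m)$ with $v\in E$. By \eqref{eq:weyl}
and \eqref{eq:range} we have $\#\mathcal{F}_{B}\leq2h|E|B+o(B)$, and hence $S\leq h|E|$.

For $\tau=(1+\phi)/2$ the set $E$ is empty, because $v+\{\phi-v\}\leq1+\phi$. So
\eqref{eq:first} yields
\[
\|P_{1}\|\geq\frac{q-c_{1}}{n+1+\phi}.
\]
For $\tau=\phi/2$ we have $E=(\phi,1)$. Then $S\leq(1-\phi)h=(n+1)h-q+c_{1}$, and
\eqref{eq:last} yields
\[
\|P_{n+1}\|\leq\frac{q}{n+\phi}+O(1).
\]
As before, \eqref{eq:transfer} and \eqref{eq:dict} turn these two estimates into
\eqref{eq:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $\Omega$ be one of $\Omega_{N}^{\pm}$. For any large $q$ define $h$ by
$q=2\Omega h+c_{1}$, and choose $K$ with $\nu^{K}\leq h\leq\nu^{K+1}$. Then
$Q_{J}=\Omega\eta_{J}$. Since $n=2N-1$, one of the two positions in Lemma~\ref{zero} has
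$j<N$. So we may take for $\mathcal{F}$ all free $K$-positions and $(K+1)$-positions with
$j<N$.

A block of $J$-positions with parameters $\beta,\vartheta$ contains
$(r_{N}(\vartheta,\eta_{J})-e_{J}(\vartheta))^{+}$ of these, and this is a step function
of $\vartheta$. For $j<N$ the difference $\beta-\sigma$ in \eqref{eq:block} lies in a
finite set. So by \eqref{eq:range}, the blocks that meet $\mathcal{F}_{B}$ satisfy
$-O(1)\leq(-1)^{J}\ell_{0}(\beta)\leq B+O(1)$. As $\beta$ ranges over an interval of
length $2\nu^{J}$, we deduce from \eqref{eq:weyl}, \eqref{eq:lower} and \eqref{eq:upper}
that
\begin{equation}\label{eq:integral}
S\leq\sum_{J=K}^{K+1}\nu^{J}\int_{0}^{1}
\big(r_{N}(\vartheta,\eta_{J})-e_{J}(\vartheta)\big)^{+}\,d\vartheta.
\end{equation}

If $\Omega=\Omega_{N}^{+}$, then $r_{N}-1\leq Q_{J}-\vartheta$, so $r_{N}\leq e_{J}$ for
all $\vartheta$. Thus $S=0$, and \eqref{eq:first} gives
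\begin{equation}\label{eq:P1}
\|P_{1}\|_{q}\geq\frac{q}{2\Omega_{N}^{+}}-O(1).
\end{equation}
If $\Omega=\Omega_{N}^{-}$, then $r_{N}\geq Q_{J}-\vartheta$, so $r_{N}\geq e_{J}$ unless
$Q_{J}-\vartheta$ is an integer. The integrals of $r_{N}$ and $e_{J}$ are $N\eta_{J}$ and
$Q_{J}$. So the right hand side of \eqref{eq:integral} equals $2Nh-q+c_{1}$, and
\eqref{eq:last} gives
\begin{equation}\label{eq:Pn}
\|P_{n+1}\|_{q}\leq\frac{q}{2\Omega_{N}^{-}}+O(1).
\end{equation}
The constants in \eqref{eq:P1} and \eqref{eq:Pn} do not depend on $q$.

Fix a large integer $q_{0}$. Since $\log X_{l+2}/\log X_{l}\to\nu^{2}<3$, every large $u$
satisfies $|u-q\log X_{l}|\leq\log X_{l}$ for some large even $l$ and some integer
$q\in[q_{0},3q_{0}]$. We apply \eqref{eq:transfer} to these finitely many $q$ and use that
the $L_{j}$ are $1$-Lipschitz. This yields
\[
\liminf_{u\to\infty}\frac{L_{1}(u)}{u}\geq\frac{1}{2\Omega_{N}^{+}}-O(q_{0}^{-1}),\qquad
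\limsup_{u\to\infty}\frac{L_{n+1}(u)}{u}\leq\frac{1}{2\Omega_{N}^{-}}+O(q_{0}^{-1}).
\]
The theorem follows from \eqref{eq:dict} as $q_{0}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordinary}]
We have $r_{N}(\vartheta,\eta)=\sum_{0\leq j<N}\chi(\vartheta-j\gamma)$, where
\[
\chi(x)=\#\{i\in\Z:0\leq x+i<\eta\}.
\]
This function has period $1$, mean $\eta$, and variation at most $2$ over a period. The
Fibonacci numbers $f_{k}$ are the denominators of the convergents to $\gamma$. By the
Denjoy--Koksma inequality \cite[Chapter~VI]{herman}, a sum of $\chi(\vartheta-j\gamma)$
over $f_{k}$ consecutive $j$ therefore differs from $f_{k}\eta$ by at most $2$.

Write $N$ as a sum of $z$ distinct, non-consecutive Fibonacci numbers $f_{k}$ with
$k\geq2$. Then $|r_{N}-N\eta|\leq2z$, so $\Omega_{N}^{+}\leq N+2\nu z$ and
$\Omega_{N}^{-}\geq N-2\nu z$. For $n=2N-1$, Theorem~\ref{precise} gives
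\[
w_{n}(\zeta)\leq n+4\nu z,\qquad\frac{1}{\lambda_{n}(\zeta)}\geq n-4\nu z.
\]
If $N$ is a Fibonacci number, then $4\nu z=4\nu<7$. In general
$N\geq f_{2z}\geq\nu^{2z-2}$, so
\[
4\nu z\leq4\nu+\frac{2\nu}{\log\nu}\log N\leq7+7\log N.
\]
This settles odd $n$. For even $n$ we use $w_{n}(\zeta)\leq w_{n+1}(\zeta)$ and
$\lambda_{n}(\zeta)\leq\lambda_{n-1}(\zeta)$, where the corresponding values $N=n/2+1$ and
$N=n/2$ are at most $n$. The two limits follow with \eqref{eq:diri}.
\end{proof}

\begin{remark}\label{three}
Let $N=2$. The non-negative numbers $\vartheta+i-j\gamma$ with $j\in\{0,1\}$, in
increasing order $y_{1}<y_{2}<\cdots$, are
\[
\vartheta,\ \vartheta+\gamma^{2},\ \vartheta+1,\ \vartheta+1+\gamma^{2},\ \ldots,
\]
preceded by $\vartheta-\gamma$ if $\vartheta\geq\gamma$. The number
$r=r_{2}(\vartheta,\eta)\in\{1,2,3,4\}$ is determined by $y_{r}<\eta\leq y_{r+1}$. In each
case one checks that
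\[
r+\vartheta-1\leq\nu^{2}\max\{y_{r},\gamma\},\qquad r+\vartheta\geq\nu\min\{y_{r+1},\nu\}.
\]
Hence $\Omega_{2}^{+}\leq\nu^{2}$ and $\Omega_{2}^{-}\geq\nu$. So Theorem~\ref{precise}
gives $w_{3}(\zeta)\leq2+\sqrt{5}$ and $\lambda_{3}(\zeta)\leq1/\sqrt{5}$, which are the
values in Theorem~\ref{schlthm}.
\end{remark}

\end{document}
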